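\documentclass[reqno]{amsproc}
\usepackage{amssymb,amsmath,amsthm}
\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Integral Closure and Unicritical Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The purpose of this note is to give a short proof of Milnor's integrality
theorem \cite[Theorem 1.1]{M} for polynomials of degree $n\ge 2$ with a
single critical point in $\C$. Following \cite{M}, we work with the family
$$ g_b(w)~=~(w^n+b)/n\,,\qquad g_b'(w)~=~w^{n-1}\,, $$
and set $\widehat b=b^{n-1}$. The map $z\mapsto z^n+c$ is linearly conjugate
to $g_b$ whenever $\widehat b=n^nc^{n-1}$.

For a subring $A\subset\C$, let $\overline A$ denote its
\textbf{\textit{integral closure}} in $\C$, that is, the set of roots of
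monic polynomials over $A$. Only one fact from algebra will be needed
\cite[5.1 and 5.4]{AM}:

\begin{quote}
$(*)$ {\it If $A\subset R$ are subrings of $\C$, and $R$ is finitely
generated as an $A$-module, then $\overline A=\overline R$.}
\end{quote}

The theorem is stated in \S\ref{s1} and proved in \S\ref{s2}. In \S\ref{s3}
the same argument is applied to H\'enon maps.

\section{Periodic Points.}\label{s1}

The first assertion below is Milnor's. It extends a result of Bousch
\cite{Bo2} on algebraic integers in the quadratic case. The second assertion
is the form in which we prove it.

\begin{theorem}\label{t1}
Let $b\in\C$, and let $w$ lie on a cycle of $g_b$ with multiplier $\mu$. Then
$$ \overline{\Z[\mu]}~=~\overline{\Z[w]}~=~\overline{\Z[b]}
   ~=~\overline{\Z[\widehat b]}~. $$
In fact, the ring $R$ generated by the points of the cycle contains each of
$\Z[\mu]$, $\Z[w]$, $\Z[b]$, $\Z[\widehat b]$, and is a finitely generated
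module over each of them.
\end{theorem}

Here $b$ may be transcendental, and $\mu$ may be zero. Since a number $t$ is
an algebraic integer exactly when $\overline{\Z[t]}=\overline\Z$, we recover
the usual consequence. (Compare \cite[Corollary 1.2]{M}.)

\begin{coro}\label{c1}
Either $\mu,\,w,\,b,\,\widehat b$ are all algebraic integers, or none of them
is. In particular, $n^nc^{n-1}$ is an algebraic integer whenever $z^n+c$ has
a cycle whose multiplier is a root of unity.
\end{coro}

The proof in \cite{M} has three stages. An induction on the iterates of
$g_b$, keeping track of their denominators, gives a periodicity equation which
is monic in both $w$ and $b$. A separate lemma shows that
$\overline{\Z[u]}=\overline{\Z[v]}$ implies
$\overline{\Z[uv]}=\overline{\Z[u]}$. A second induction then carries this
lemma around the cycle to reach $\mu$. Huguin \cite[Proposition 1.51]{H} and
Murakami, Sano and Takehira \cite[Theorem 1.2]{MST} prove the closely related
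statement that the multiplier polynomials lie in $\Z[\widehat b,\mu]$ and are
monic in $\widehat b$, up to sign. They also begin with the iterates, and go
on to study the behavior at $c=\infty$, by analysis in \cite{H} and by Newton
polygons in \cite{MST}.

The proof below uses no iterates, no product lemma and no valuations, and it
treats the four numbers together. It rests on the observation that {\it the
$n$-th powers of the points of a cycle are all equal, up to linear terms.}

\section{Proof.}\label{s2}

{\bf Proof of Theorem \ref{t1}.} Label the cycle as
$w=w_0\mapsto w_1\mapsto\cdots$, with indices modulo the period $h$. Then
\begin{equation}\label{e1}
 w_j^{\,n}+b~=~n\,w_{j+1}\qquad{\rm and}\qquad
 \mu~=~\prod_j w_j^{\,n-1}~,
\end{equation}
so that $R=\Z[w_0,\ldots,w_{h-1}]$ contains $b,\,\widehat b,\,w$ and $\mu$.
Let $t$ be any one of these four numbers. By $(*)$, it suffices to show that
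$R$ is a finitely generated $\Z[t]$-module.

For any indices $i$ and $j$, the first equation of (\ref{e1}) gives
\begin{equation}\label{e2}
 -b~=~w_i^{\,n}-n\,w_{i+1}\qquad{\rm and}\qquad
 w_j^{\,n}~=~w_i^{\,n}+n\,(w_{j+1}-w_{i+1})~.
\end{equation}
Since $n\ge2$, each right hand side is $w_i^{\,n}$ plus terms of lower degree.
Now each of
$$ -b\,,\qquad (-1)^{n-1}\,\widehat b=(-b)^{n-1}\,,\qquad w^n=w_0^{\,n}\,,
   \qquad \mu^n=\prod_j\big(w_j^{\,n}\big)^{n-1} $$
is a product of left hand sides from (\ref{e2}). Let $s\in\Z[t]$ be the one
which corresponds to $t$, and let $N$ be $n$ times its number of factors.
Multiplying out, we find for every $i$ that
\begin{equation}\label{e3}
 w_i^{\,N}~=~s+Q_i(w_0,\ldots,w_{h-1})~,
\end{equation}
where $Q_i$ is a polynomial with integer coefficients of total degree less
than $N$.

If a monomial in the $w_j$ contains a factor $w_i^{\,N}$, then substituting
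(\ref{e3}) expresses it as a $\Z[t]$-linear combination of monomials of
smaller total degree. By induction on the degree, the $N^h$ monomials with all
exponents less than $N$ therefore span $R$ over $\Z[t]$. \qed
\medskip

As an illustration, take $n=h=2$ and $t=\mu=w_0w_1$. Then
$\mu^2=w_0^2\,(w_0^2+2w_0-2w_1)$, and the two equations (\ref{e3}) read
$$ w_0^4~=~\mu^2-2w_0^3+2w_0^2w_1\,,\qquad
   w_1^4~=~\mu^2-2w_1^3+2w_1^2w_0~. $$

\begin{rem}\label{r1}
Using the equations of a cycle to lower the exponents in a monomial is an old
device. I recall it from Bousch's work on the quadratic family \cite{Bo1}, and
it appears for H\'enon maps, in the language of Gr\"obner bases, in Bedford
and Kim \cite[\S4]{BK}. It is ordinarily carried out with the parameters as
coefficients, which is our case $t=b$. What is added here is that, by
(\ref{e2}), it works just as well with $w$ or $\mu$ as the coefficient, and so
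proves the whole theorem. (I have been able to consult only the opening of
\cite{Bo2}, and claim no priority in degree two.)
\end{rem}

\begin{rem}\label{r2}
Equation (\ref{e2}) is the polynomial form of a well known fact of
non-archimedean dynamics. (Compare \cite[\S3]{I} and \cite[\S3.2]{MST}.) Given
a non-archimedean absolute value, choose $i$ so that $|w_i|$ is largest. If
$|w_i|\le1$, then our four numbers all have absolute value at most one. If
$|w_i|>1$, then (\ref{e2}) gives $|b|=|w_j|^n=|w_i|^n$ for every $j$, so that
all four have absolute value greater than one. Allowing valuations of
arbitrary rank, one could also deduce the equality of integral closures from
this dichotomy, by the theorem that $\overline A$ is the intersection of the
valuation rings of $\C$ containing $A$ \cite[5.22]{AM}. The proof above has
no need of that existence theorem, and it exhibits generators.
\end{rem}

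\section{H\'enon Maps.}\label{s3}

Since only the terms of highest degree played a role, the proof extends to
the maps
$$ H(x,\,y)~=~\big(g_b(x)-a\,y\,,~x\big)\,,\qquad a,\,b\in\C~. $$
An orbit of period $h$ now consists of points $(w_j,\,w_{j-1})$ with
$j\in\Z/h\Z$. In place of the multiplier we take the trace $\tau$ of the
derivative of $H^{\circ h}$ at a point of the orbit. Note that $\tau$ is in
general no longer a product of powers of the $w_j$.

\begin{theorem}\label{t2}
With $A=\Z[a]$, we have
$\;\overline{A[\tau]}=\overline{A[w_0]}=\overline{A[b]}
=\overline{A[\widehat b]}\,$.
\end{theorem}

{\bf Proof.} Use polynomials with coefficients in $A$ throughout, and set
$R=A[w_0,\ldots,w_{h-1}]$. The equations of the orbit are
$$ w_j^{\,n}+b~=~n\,(w_{j+1}+a\,w_{j-1})~, $$
so $-b$ and each $w_j^{\,n}$ are again equal to $w_i^{\,n}$ plus linear terms.
Furthermore, $\tau$ is the trace of the product of the $h$ matrices
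$$ \begin{pmatrix} w_j^{\,n-1}&-a\\ 1&0\end{pmatrix}~, $$
and hence equals $\prod_j w_j^{\,n-1}$ plus terms of lower total degree. Thus
$\tau^n$ is $\prod_j(w_j^{\,n})^{n-1}$ plus lower terms, which in turn is
$w_i^{\,n(n-1)h}$ plus lower terms. So for each of
$t=\tau,\,w_0,\,b,\,\widehat b$ we have equations of the form (\ref{e3}) with
$s\in A[t]$. The same induction shows that $R$ is a finitely generated
$A[t]$-module, and $(*)$ applies. \qed
\medskip

For example, suppose that $a$ is an algebraic integer, and that the derivative
of $H^{\circ h}$ at some point of period $h$ has a root of unity $\lambda$ as
an eigenvalue. Then $\tau=\lambda+a^h/\lambda$ is an algebraic integer. It
follows that $b$ is an algebraic integer, as are the coordinates and the trace
of every periodic orbit of $H$.

\begin{thebibliography}{MST}

\bibitem[AM]{AM} M. Atiyah and I. Macdonald, ``Introduction to Commutative
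Algebra'', Addison-Wesley 1969.

\bibitem[BK]{BK} E. Bedford and K. Kim, {\it No smooth Julia sets for
polynomial diffeomorphisms of $\C^2$ with positive entropy\/},
arXiv:1506.01456.

\bibitem[Bo1]{Bo1} T. Bousch, ``Sur quelques probl\`emes de dynamique
holomorphe'', Th\`ese, Universit\'e Paris-Sud, Orsay 1992.

\bibitem[Bo2]{Bo2} T. Bousch, {\it Les racines des composantes hyperboliques
de $M$ sont des quarts d'entiers alg\'ebriques\/} (1996), in ``Frontiers in
Complex Dynamics'', Princeton University Press 2014.

\bibitem[H]{H} V. Huguin, Doctoral thesis, Universit\'e de Toulouse 2021.
(Cited here as described in \cite{MST}.)

\bibitem[I]{I} P. Ingram, {\it Lower bounds on the canonical height associated
to the morphism $\phi(z)=z^d+c$\/}, arXiv:0709.4154.

\bibitem[M]{M} J. Milnor, {\it Arithmetic of unicritical polynomial maps\/},
in ``Frontiers in Complex Dynamics'', Princeton University Press 2014;
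arXiv:1203.5447.

\bibitem[MST]{MST} Y. Murakami, K. Sano and K. Takehira, {\it Arithmetic
properties of multiplier polynomials for certain polynomial maps\/},
arXiv:2403.17315.

\end{thebibliography}

\bigskip
\end{document}
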